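# Vortex Lattices in a Bose-Einstein Condensate: Nucleation in Every Cell at Once

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that merging an array of vortex-free Bose-Einstein condensates (BECs) in a synthetic magnetic field creates a triangular vortex lattice directly in the bulk. In the two-dimensional Gross-Pitaevskii equation, at any repulsive interaction strength, a ramp of one-dimensional controls puts one vortex in all but an arbitrarily small fraction of the cells of a large sample, with arbitrarily little excess energy per cell. The ramp time is independent of the number of vortices, and small symmetry-breaking errors are tolerated. With additional periodic fields, the merging of an infinite array can be made exact and arbitrarily fast.

---

Superfluids and type-II superconductors respond to rotation or to a magnetic field by forming a lattice of quantized vortices [1]. In atomic BECs this lattice is usually reached indirectly. Stirring [2,3] or a synthetic field [4] drives vortices in from the surface, and they order only after losing energy. Price *et al.* [5] found a faster route. They merged two BECs across a localized synthetic field, releasing a row of precursor vortices into the interior. More vortices appeared than in equilibrium, but they dispersed through the cloud in an uncontrolled arrangement.

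Several other results bear on making this process deterministic. The precursor row was predicted in Ref. [6]. Merging two counter-rotating rings produces a regular row, which then breaks up [7], and vortices also form at the plaquettes of a rotating optical lattice [8]. Closest to our aim, Baur and Cooper [9] proposed adiabatic routes to vortex arrays. Their analysis assumes weak interactions, and their vortices are tied to an optical flux lattice or a tight-binding lattice. Staggered arrays appear numerically in the ground states of coupled wires [10], and stationary lattices have been constructed rigorously near the critical fields of Ginzburg-Landau theory [11]. We know of no protocol proved to create an unpinned vortex lattice at arbitrary interaction strength.

Here we give such a protocol by extending the merging of Ref. [5] from two condensates to many. The main obstacle is that a wavefunction with vortices has no positivity property to rule out level crossings or vortex-antivortex pairs along the ramp. We exclude both using a bound on the circulation along streamlines. We then control the time evolution, first for an infinite array and then for a finite, imperfect sample. All of our results are analytical.

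We use the effective Hamiltonian of Ref. [5] for a planar gas, taking a constant effective mass, absorbed into the scale of $x$, and setting $\hbar=m=1$. The Gross-Pitaevskii equation (GPE) is

$$
i\partial_t\psi=H\psi+g|\psi|^2\psi,\qquad H=-\tfrac12D^2+V(y),\qquad D=(\partial_x+iA(y),\,\partial_y), \tag{1}
$$

with any $g>0$ and synthetic field $B=\partial_yA$. The controls $A$ and $V$ depend smoothly on $y$ and on a ramp parameter $s\in[0,1]$. Throughout, $V\ge0$ is even with period $a$, while $A$ is odd, $B>0$, and $A(y+a)=A(y)+2\pi/b$. Each cell of the lattice $\Lambda$ generated by $(b,0)$ and $(\sigma b,a)$ therefore carries one flux quantum. Equation (1) preserves the space $\mathcal S$ of wavefunctions with

$$
\psi(x+b,y)=-\psi(x,y),\quad \psi(x+\sigma b,y+a)=-e^{-i\pi\sigma-2\pi ix/b}\psi(x,y),\quad \psi(-\mathbf r)=-\psi(\mathbf r). \tag{2}
$$

In $\mathcal S$ we integrate over one cell and set $\|\psi\|=1$, absorbing the atom number per cell into $g$. The energy is $E[\psi]=\langle\psi,H\psi\rangle+\frac g2\int|\psi|^4$.

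The ramp passes through three regimes. In regime I, barriers centered on $y=na$ divide the gas into channels. For $|y|\le a/2$,

$$
V=V_0(y)+\kappa^2F[\kappa(d-|y|)], \tag{3}
$$

where $V_0\ge0$ is a fixed background and $0<d<a/2$. The smooth nondecreasing step $F$ equals 0 below 0 and 1 above 1. The initial state is

$$
\Phi=\sum_n c_n\,e^{-i(2n+1)\pi x/b}f\big(y-(n+\tfrac12)a\big),\qquad c_n=(-1)^ne^{i\pi\sigma n(n+1)}, \tag{4}
$$

where $f$ is smooth, even, positive for $|y|<a/2-d$, and zero elsewhere. This state lies in $\mathcal S$. Each of its condensates is vortex-free and has zero mean velocity. In regime II we lower $\kappa$ from its large initial value to $2/d$, at fixed $A$ and $V_0$. In regime III the controls follow any fixed smooth path to their final values. For the triangular lattice we take $\sigma=1/2$ and $a=\sqrt3\,b/2$, and end with $V=0$ and uniform $B$. The phases $c_n$ are then the repeating signs $+,+,-,-$.

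We establish three results.

**(i)** *At every $s$, the energy has a unique minimizer $u_s$ in $\mathcal S$, up to a phase. Its zeros are exactly the points of $\Lambda$, and each is a nondegenerate vortex of charge $+1$. It is separated by a gap from all other states in $\mathcal S$ of its mean-field Hamiltonian.*

For the second result we place the gas in a hard-walled box $\Omega$ with a smooth boundary of any shape. The box meets $N$ cells, of which $N_e$ come within a distance $a$ of the wall. We allow a smooth stray potential $U(\mathbf r,t)$ with $|U|,|\partial_tU|\le U_0\le1$, and measure errors by $\mathcal D[\eta]=\int_\Omega(|D\eta|^2+|\eta|^2+|\eta|^4)$.

**(ii)** *For every $\epsilon>0$ there are a profile $f$, an initial $\kappa$, a time $T$ and a constant $C$, all independent of $\Omega$, such that under the ramp $s=t/T$ every $H^2$ solution of the GPE in the box obeys*

$$
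\mathcal D[\psi(T)-e^{i\alpha}u_1]\le\epsilon N+C\big(\mathcal D[\psi(0)-\Phi]+U_0^2N+N_e\big) \tag{5}
$$

*for some constant phase $\alpha$. No symmetry is required of $\psi(0)$, $U$ or $\Omega$.*

**(iii)** *For every $T>0$, smooth periodic vector and scalar potentials can be added, vanishing at $t=0$ and $t=T$, so that the GPE on the plane carries $u_0$ exactly to $u_1$, up to a phase.*

For a box of fixed shape $N_e/N\propto N^{-1/2}$. Equation (5) thus shows that one ramp of fixed duration fills an arbitrarily large sample with the lattice, at a fixed error tolerance per cell.

We begin with a linear statement. Let $W(x,y)$ be any smooth, real, even, $\Lambda$-periodic potential. Call $u\in\mathcal S$ *regular* if it vanishes only on $\Lambda$, with positive Jacobian there. We claim that *the ground state of $-\frac12D^2+W$ in $\mathcal S$ is nondegenerate and regular.*

Let $u$ be any eigenfunction, let $L$ be this operator minus the eigenvalue, and put $\rho=|u|^2$. The current $\mathbf j={\rm Im}(\bar uDu)$ is periodic, odd and divergence-free. Hence $\mathbf j=(-\partial_yh,\partial_xh)$ for a periodic, even stream function $h$, normalized by $h(0)=0$. Away from zeros of $u$ the velocity $\mathbf v=\mathbf j/\rho$ has curl $-B$, so

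$$
\rho\nabla^2h-\nabla\rho\cdot\nabla h=-B\rho^2. \tag{6}
$$

Thus $h$ has no local minimum where $\rho>0$, and $h\ge0$ if $u$ is regular.

Suppose that $u$ is regular. For smooth $\varphi\in\mathcal S$ vanishing near $\Lambda$, write $\varphi=uw$, as in Ref. [12]. Integration by parts gives

$$
\langle\varphi,L\varphi\rangle=\int\Big[\tfrac12\rho|\nabla w|^2+\mathbf j\cdot{\rm Im}(\bar w\nabla w)\Big]. \tag{7}
$$

We estimate the last term along level sets of $h$, a method known from Wente-type inequalities [13]. Both $w$ and $h$ are even and periodic, so they are defined on the unit cell with $\mathbf r$ and $-\mathbf r$ identified. This quotient is a sphere with total flux $\pi$, on which $\Lambda$ is a single point.

The four fixed points of the inversion are critical points of $h$. By Sard's theorem, almost every level set consists of simple closed streamlines $\Gamma$ that avoid all critical points. Each $\Gamma$ divides the sphere into two discs. Let $\beta>0$ be the flux through the disc containing $\Lambda$. The other disc contains no zero of $u$, and $\mathbf v$ is tangent to $\Gamma$ and nonzero on it. Stokes' theorem, applied to the preimage of that disc in the cell, gives

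$$
\oint_\Gamma|\mathbf v|\,d\ell=\pi-\beta .
$$

Parametrize $\Gamma$ by $\int|\mathbf v|\,d\ell$ and expand $w$ in a Fourier series. Since $|n|\le n^2$ for integers,

$$
\Big|\oint_\Gamma{\rm Im}(\bar w\,dw)\Big|\le\frac{\pi-\beta}{2\pi}\oint_\Gamma\frac{|\partial_\ell w|^2}{|\mathbf v|}\,d\ell .
$$

Integrating over the levels of $h$, with $|\nabla h|=\rho|\mathbf v|$, turns Eq. (7) into

$$
\langle\varphi,L\varphi\rangle\ge\frac1{2\pi}\int\beta\,\rho\,\big|\nabla(\varphi/u)\big|^2. \tag{8}
$$

Here $\beta(\mathbf r)$ belongs to the streamline through $\mathbf r$, and we set $\beta=\pi$ where $\mathbf j=0$. In two dimensions, functions vanishing near a point are dense in $H^1$, so Fatou's lemma extends Eq. (8) to all finite-energy $\varphi\in\mathcal S$. A regular eigenfunction is therefore the nondegenerate ground state.

To show that one exists, interpolate linearly from uniform $B$ and $W=0$ to the given $A$ and $W$. At the starting point there is a regular eigenfunction, Abrikosov's lowest-Landau-level state [1],

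$$
\varphi_0\propto e^{-\pi y^2/ab}\,\theta_1\big(\pi(x+iy)/b\,\big|\,\sigma+ia/b\big).
$$

Regularity survives small changes of the interpolation parameter, because the eigenvalue is simple and the zeros are nondegenerate and held on $\Lambda$ by symmetry. It remains to show that it survives limits. Let regular ground states $u^{(n)}$ have converging parameters. By elliptic estimates a subsequence converges smoothly to a ground state $u$, whose stream function satisfies $h\ge0$. Unique continuation [14] implies that $u$ cannot vanish to infinite order. Let $u(\mathbf r_0)=0$, and use polar coordinates $(r,\vartheta)$ about $\mathbf r_0$.

First suppose that $h(\mathbf r_0)>0$. For large $n$, the streamlines through a fixed small disc about $\mathbf r_0$ avoid a fixed disc about the origin, so their $\beta$ is bounded below. Equation (8) with $\varphi=\varphi_0$ then bounds $\int|\nabla u^{(n)}/u^{(n)}|^2$ over the first disc, uniformly in $n$. It follows that $\log|u|$ is in $H^1$ there. Circular averages of an $H^1$ function grow at most as $|\log r|^{1/2}$, whereas $\log|u|\le\log r+{\rm const}$. This case is impossible.

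Now suppose that $h(\mathbf r_0)=0$, so that $\mathbf r_0$ minimizes $h$. Choose a gauge with $A=0$ at $\mathbf r_0$. The leading Taylor term of $u$ is harmonic, of the form $r^k(\alpha_+e^{ik\vartheta}+\alpha_-e^{-ik\vartheta})$ with $k\ge1$. If $|\alpha_+|\ne|\alpha_-|$, then $h\simeq\frac12(|\alpha_+|^2-|\alpha_-|^2)r^{2k}$. Hence $|\alpha_+|>|\alpha_-|$, and the zero has winding number $k$.

If $|\alpha_+|=|\alpha_-|$, a rotation and a constant factor make the leading term $r^kS$, with $S=\sin k\vartheta$. Then $h=O(r^{2k+1})$. A nonzero homogeneous polynomial of odd degree changes sign, so in fact $h=r^{2k+2}p(\vartheta)+O(r^{2k+3})$ with $p\ge0$. At order $r^{4k}$, Eq. (6) reads

$$
S\,[p''+(4k+4)p]-2S'p'=-B(\mathbf r_0)\,S^3. \tag{9}
$$

For $k=1$, integrating over $(0,\pi)$ gives

$$
3[p(0)+p(\pi)]+5\int_0^\pi Sp\,d\vartheta=-\tfrac43B(\mathbf r_0),
$$

which contradicts $p\ge0$.

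For $k\ge2$, we show that the winding number is again $k$. Equation (9) excludes $p\equiv0$. If $p$ vanished at a zero of $S$, it would do so to an even order $l$ with a positive coefficient $p_l$. Comparing lowest powers in Eq. (9) would force $l=4$ and $4p_4=-B(\mathbf r_0)k^2<0$. So $p>0$ at every zero of $S$. On a small circle ${\rm Re}\,u$ has exactly $2k$ zeros, close to those of $S$. At each of them $j_\vartheta=\partial_rh$ is positive and of order $r^{2k+1}$, while the gauge term $\rho A$ is $O(r^{2k+3})$. Thus $u$ is nonzero and crosses the imaginary axis counterclockwise at all $2k$ points, giving winding number $k$.

For large $n$, the function $u^{(n)}$ has the same winding number on this circle. Its regularity requires $\mathbf r_0\in\Lambda$ and $k=1$, for which we have shown $|\alpha_+|>|\alpha_-|$. Hence $u$ is regular, and the claim follows.

We include interactions through the density-matrix functional of Ref. [15]. Minimize ${\rm tr}(H\gamma)+\frac g2\int\rho_\gamma^2$ over density matrices $\gamma$ on $\mathcal S$, where $\rho_\gamma$ is the density. A minimizer exists because $H$ has compact resolvent. By the first variation, it is supported on the finite-dimensional ground space of $H+g\rho_\gamma$, and elliptic bootstrapping makes $\rho_\gamma$ smooth. Our claim, with $W=V+g\rho_\gamma$, shows that $\gamma$ is a pure state $u=u_s$ and that $u$ is regular.

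From now on $\rho=|u|^2$ and $L=H+g\rho-\mu$, with $Lu=0$. For every normalized $\psi\in\mathcal S$,

$$
X\equiv E[\psi]-E[u]=\langle\psi,L\psi\rangle+\frac g2\|\delta\rho\|^2,\qquad\delta\rho=|\psi|^2-\rho. \tag{10}
$$

Both terms are nonnegative, and the first vanishes only for multiples of $u$. This proves (i). The implicit function theorem makes $u_s$ smooth in $s$, and we fix its phase by $\langle u,\partial_su\rangle=0$. The maximum principle gives $g\rho\le\mu$.

To start from disconnected condensates, we need estimates that are uniform as $\kappa\to\infty$. With hard barriers, let $f_\infty$ be the positive one-dimensional GPE ground state in the channel $d<y<a-d$, with potential $V_0+\frac12(A-\pi/b)^2$. Let $\Phi_\infty$ be the corresponding state (4). Since $0<A<2\pi/b$ in this channel, every other allowed momentum has a larger kinetic term $\frac12[A-(2n+1)\pi/b]^2$ at every $y$. So $\Phi_\infty$ is the nondegenerate ground state of its mean-field Hamiltonian and, as in Eq. (10), the unique hard-barrier minimizer.

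As $\kappa\to\infty$, the minimizers $u$ are bounded in $H^1$. Their limit points vanish on the barriers and have energy at most $E[\Phi_\infty]$. Hence $u\to\Phi_\infty$ up to a phase, $E[u]$ increases to $E[\Phi_\infty]$, and $\mu$ converges. The gap cannot close, since the first excited states would then converge to a second hard-barrier ground state. Along the whole ramp, therefore,

$$
\|\eta\|_*^2\equiv\int\big[|D\eta|^2+(1+V)|\eta|^2\big]\le C\langle\eta,L\eta\rangle\qquad(\eta\perp u). \tag{11}
$$

Until we return to the box, $C$ and $K$ denote constants independent of $\kappa$, $f$ and $T$.

The path $u_s$ also has bounded length. Differentiating $Lu=0$ in $\kappa$ and pairing with $\partial_\kappa u$ gives

$$
\langle\partial_\kappa u,L\partial_\kappa u\rangle+\tfrac g2\|\partial_\kappa\rho\|^2=-{\rm Re}\langle\partial_\kappa u,(\partial_\kappa V)u\rangle .
$$

The function $\partial_\kappa V$ is supported on the barrier and obeys $0\le\partial_\kappa V\le C\kappa$. Also $V\ge\kappa^2$ on the barrier, except in edge layers of width $1/\kappa$. Poincaré's inequality across these layers gives $\kappa\|\varphi\|_{\rm bar}\le C\|\varphi\|_*$ for every $\varphi$, where $\|\cdot\|_{\rm bar}$ is the $L^2$ norm on the barrier. Consequently $\|\partial_\kappa u\|_*\le C\|u\|_{\rm bar}$.

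Kato's inequality gives $(-\frac12\nabla^2+V)|u|\le\mu|u|\le C$. By the maximum principle $|u|\le G(y)$, where $G$ is the periodic solution of $-\frac12G''+VG=C$. Integration over a period bounds $\int VG$, hence $\int|G''|$, and hence $|G'|$. A nonnegative function with bounded slope and integral $O(\kappa^{-2})$ on the barrier's interior is $O(\kappa^{-1})$ on the whole barrier. Therefore $\|u\|_{\rm bar}^2=O(\kappa^{-3})$ and

$$
\int_{2/d}^\infty\big(\|\partial_\kappa u\|_*+|\partial_\kappa\mu|\big)\,d\kappa<\infty. \tag{12}
$$

For the second term we used $\mu=E[u]+\frac g2\|\rho\|^2$ and the monotonicity of $E[u]$.

We next follow the infinite array in time, starting from $\Phi$. The solution is global and smooth by the standard two-dimensional theory [16]. We use a corrected energy, as in the adiabatic theorem of Bachmann and Schraven [17] for real ground states. Here the states are complex, and we must track the dependence on $\kappa$.

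Primes now denote $\partial_s$. Write $\psi=\nu u+\eta$ with $\eta\perp u$, choosing the overall phase at each instant so that $\nu\ge0$. Define the phase-independent quantity $Y=2\,{\rm Im}(\langle\psi,u\rangle\langle u',\psi\rangle)$. The identities $dX/dt=(\langle\psi,H'\psi\rangle-\langle u,H'u\rangle)/T$ and $L'u=-Lu'$, together with the GPE, give

$$
\begin{aligned}
T\,\frac{dX}{dt}&=-2\nu\,{\rm Re}\langle u',L\eta\rangle-g\!\int\!\rho'\delta\rho+\langle\eta,L'\eta\rangle,\\
\frac{dY}{dt}&=-2\nu\,{\rm Re}\langle u',L\eta\rangle-g\!\int\!\rho'\delta\rho+R+\frac{2\nu}T\,{\rm Im}\langle u'',\eta\rangle,
\end{aligned} \tag{13}
$$

where

$$
R=g\|\eta\|^2\!\int\!\rho'\delta\rho-2g\nu\,{\rm Re}\langle u',\delta\rho\,\eta\rangle+2g\,{\rm Re}\big(\langle\delta\rho\,\psi,u\rangle\langle u',\eta\rangle\big).
$$

Equations (10) and (11) give $\|\eta\|_*^2+\|\delta\rho\|^2\le CX$. Since $u$ is bounded, $\|\eta\|\le1$ and $H^1\subset L^4$, we obtain

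$$
|R|\le C\|u'\|_*X,\qquad \langle\eta,L'\eta\rangle\le\langle\eta,H'\eta\rangle+C(\|u'\|_*+|\mu'|)X .
$$

In regime II the barrier falls, so $H'\le0$. In regime III, $\langle\eta,H'\eta\rangle$ is at most $CX$ times the speed along a fixed path. The first two terms in Eq. (13) cancel on subtraction, leaving

$$
\frac d{dt}\Big(X-\frac YT\Big)\le\frac{\lambda(s)}TX+\frac{C_\kappa}{T^3},\qquad \frac{|Y|}T\le\frac X2+\frac{C_\kappa}{T^2}.
$$

By Eq. (12), $\int_0^1\lambda\,ds$ is bounded independently of $\kappa$. Gronwall's inequality yields

$$
X(t)\le K\,X(0)+C_\kappa/T^2\qquad(0\le t\le T). \tag{14}
$$

As $\kappa\to\infty$, $X(0)\to E[\Phi]-E[\Phi_\infty]$, which is arbitrarily small when $f$ is close to $f_\infty$ in $H^1$. Choosing $f$, then $\kappa$, then $T$ makes $X(T)$ as small as we wish. By Eq. (11), the final state is then arbitrarily close to $e^{i\alpha}u_1$ in $H^1$ and $L^4$ on each cell.

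For the finite box we fix these choices and call the periodic solution $\phi$. Constants may now depend on $f$, $\kappa$ and $T$, but not on $\Omega$, and integrals run over $\Omega$. Periodicity bounds $\phi$, $D\phi$ and their time derivatives on the whole plane. Let $\chi$ vanish near the wall and equal 1 farther than $a$ from it, with derivatives bounded independently of $\Omega$. The function $\tilde\phi=\chi\phi$ solves the perturbed GPE up to the residual

$$
Q=\nabla\chi\cdot D\phi+\tfrac12(\nabla^2\chi)\phi+g(\chi-\chi^3)|\phi|^2\phi-U\chi\phi .
$$

It satisfies $\|Q\|^2+\|\partial_tQ\|^2\le C\Sigma$, where $\Sigma=U_0^2N+N_e$. The difference $\eta=\psi-\tilde\phi$ obeys $i\partial_t\eta=\delta M/\delta\bar\eta$, with the relative energy (compare Ref. [18])

$$
M=\langle\eta,(H+U)\eta\rangle+g\!\int\!\Big[\tfrac12\big(2\,{\rm Re}\,\tilde\phi^*\eta+|\eta|^2\big)^2+|\tilde\phi|^2|\eta|^2\Big]-2\,{\rm Re}\langle Q,\eta\rangle. \tag{15}
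$$

The square bracket is at least $\frac14|\eta|^4-C|\eta|^2$. For a large constant $C_1$, the quantity $M+C_1(\|\eta\|^2+\Sigma)$ therefore lies between two positive multiples of $\mathcal D[\eta]+\Sigma$.

Because the flow is Hamiltonian, $M$ changes only through the time dependence of $H$, $U$, $\tilde\phi$ and $Q$. Using that $\partial_tA$ is periodic and that $2|\eta|^3\le|\eta|^2+|\eta|^4$, we find $dM/dt\le C(\mathcal D[\eta]+\Sigma)$. The same bound holds for

$$
\frac d{dt}\|\eta\|^2=2\,{\rm Im}\int\bar\eta\,\big[g(|\psi|^2-|\tilde\phi|^2)\tilde\phi-Q\big].
$$

Gronwall's inequality gives $\mathcal D[\eta(T)]\le C(\mathcal D[\eta(0)]+\Sigma)$. Finally, $\mathcal D[\phi-\tilde\phi]\le CN_e$, and Eq. (14) makes $\mathcal D[\phi(T)-e^{i\alpha}u_1]/N$ arbitrarily small. Adding these contributions proves (ii).

Equation (5) also determines the vortex number. An energy norm cannot exclude arbitrarily tight vortex-antivortex pairs, so we count at a fixed resolution. Average $\psi$ over a small disc with a smooth weight, after parallel transport along straight lines to the disc's center. For a small enough disc this changes $u_1$ little in $C^1$, and it converts local closeness in $L^2$ into closeness in $C^1$. Center the cells on $\Lambda$. Since the zeros of $u_1$ are nondegenerate, each cell around which $\psi$ is close to $e^{i\alpha}u_1$ then contains exactly one vortex, of charge $+1$, near its center. By Markov's inequality, the number of other cells is at most a constant times $\mathcal D[\psi(T)-e^{i\alpha}u_1]+N_e$. This constant depends only on $u_1$ and the resolution, so the defective fraction can be made arbitrarily small.

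The nondegeneracy of the zeros also lets us remove the need for a slow ramp. Shortcuts built from flow fields [19,20] generally diverge at nodes of the wavefunction, but here a smooth flow exists. We seek real periodic fields $\mathbf q$ and $\Theta$ with

$$
u'+\mathbf q\cdot Du+\tfrac12(\nabla\cdot\mathbf q)\,u=-i\Theta u. \tag{16}
$$

Near the origin use $\xi=({\rm Re}\,u,{\rm Im}\,u)$ as coordinates, with area element $J(\xi)\,d^2\xi$. Define $\mathbf q_0$ by $\mathbf q_0\cdot\nabla u=-u'$, and set $\mathbf q=\mathbf q_0+c\,\xi\cdot\partial_\xi$. Equation (16) then holds with $\Theta=-Aq_x$, provided $(4+\xi\cdot\partial_\xi)(Jc)=-J\nabla\cdot\mathbf q_0$. This equation has the smooth solution

$$
(Jc)(\xi)=-\int_0^1\tau^3\,(J\nabla\cdot\mathbf q_0)(\tau\xi)\,d\tau .
$$

Cut off $\mathbf q$ and extend it periodically. The remainder $\rho'+\nabla\cdot(\rho\mathbf q)$ has zero mean and vanishes near $\Lambda$. The cell with a small disc removed is connected, so the remainder equals $-\nabla\cdot\mathbf p$ for a smooth periodic $\mathbf p$ that also vanishes near $\Lambda$, and $\mathbf p$ can be chosen smoothly in $s$ [21]. Adding $\mathbf p/\rho$ to $\mathbf q$ makes the left side of Eq. (16), divided by $u$, smooth and purely imaginary everywhere. This defines $\Theta$.

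Now take any smooth schedule $s(t)$ from 0 to 1 with $\dot s=0$ at both ends, and replace

$$
D\to D+i\dot s\,\mathbf q,\qquad V\to V+\dot s\,\Theta-\tfrac12\dot s^2|\mathbf q|^2. \tag{17}
$$

By Eq. (16), $\psi=e^{-i\int\mu\,dt}u_{s(t)}$ solves the GPE exactly, which proves (iii). The initial state $u_0$ approaches the vortex-free array $\Phi_\infty$ as $\kappa\to\infty$.

A fast schedule also leaves no time for instabilities such as that of Ref. [7]. Any square-integrable perturbation of the linearized GPE obeys $d\|\eta\|^2/dt=2g\,{\rm Im}\int\psi^2\bar\eta^2\le2\mu\|\eta\|^2$. Its norm therefore grows by at most $\exp\int_0^T\mu\,dt$, which tends to 1 as $T\to0$.

The geometry of Ref. [5] is recovered by keeping permanent barriers at $y=(n+\frac12)a$, which gives a stack of separate pairs of clouds. Each pair merges into one cloud containing exactly one vortex per length $b$, where $2\pi/b$ is the pair's initial difference in canonical momentum. Our assumptions allow nearly all of the final flux to lie under the permanent barriers. The number of injected vortices can therefore exceed the number of flux quanta through the cloud, the usual equilibrium estimate, by any prescribed factor.

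Like Ref. [5], we start from separated condensates with the field already present, and $T$ does not include loading it. That step need not take longer for a larger array. With hard barriers, ramp the field as $\zeta(t)A$ while applying the potential $\dot\zeta\,(2n+1)\pi x/b$ in channel $n$. A gauge transformation then reduces every channel to the same problem, although the required force grows with $n$. Raman dressing of spin-1 atoms limits the total change of $A$ to $4k_L$, where $k_L=\sqrt2\pi/(790\ {\rm nm})$ in Ref. [5]. This accommodates about eight rows of a triangular lattice with $a=2\ \mu{\rm m}$. Larger arrays need a gauge field with a wider range.

We have shown that nucleation from the interior can fix the number, sign and positions of the vortices, and can fill a sample with a triangular lattice in a time independent of its size. These statements hold for the scalar, two-dimensional GPE. We have not evaluated the constants in Eqs. (5) and (14), and the sensitivity to errors may grow rapidly with $T$. The state $u_1$ minimizes the energy within $\mathcal S$; we do not claim that it is the unrestricted ground state or that it is stable for all later times. Computing the gap along specific ramps would turn these bounds into experimental timescales. Varying $\sigma$ and $a/b$ would then give strained lattices of any shape, as starting points for studies of lattice elasticity and melting.

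---

[1] A. A. Abrikosov, Sov. Phys. JETP **5**, 1174 (1957).

[2] K. W. Madison, F. Chevy, W. Wohlleben, and J. Dalibard, Phys. Rev. Lett. **84**, 806 (2000).

[3] J. R. Abo-Shaeer, C. Raman, J. M. Vogels, and W. Ketterle, Science **292**, 476 (2001).

[4] Y.-J. Lin, R. L. Compton, K. Jiménez-García, J. V. Porto, and I. B. Spielman, Nature **462**, 628 (2009).

[5] R. M. Price, D. Trypogeorgos, D. L. Campbell, A. Putra, A. Valdés-Curiel, and I. B. Spielman, arXiv:1605.03067 (2016).

[6] J. Radić, T. A. Sedrakyan, I. B. Spielman, and V. Galitski, Phys. Rev. A **84**, 063604 (2011).

[7] D. Hernández-Rajkov *et al.*, Nat. Phys. **20**, 939 (2024).

[8] R. A. Williams, S. Al-Assam, and C. J. Foot, Phys. Rev. Lett. **104**, 050404 (2010).

[9] S. K. Baur and N. R. Cooper, arXiv:1306.4611 (2013).

[10] H. A. J. Middleton-Spencer *et al.*, arXiv:2608.26966 (2026).

[11] T. Tzaneteas and I. M. Sigal, arXiv:1112.1897 (2011); I. M. Sigal and T. Tzaneteas, arXiv:1110.5987 (2011).

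[12] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[13] F. Bethuel and J.-M. Ghidaglia, J. Math. Pures Appl. **72**, 441 (1993); P. Topping, Comment. Math. Helv. **72**, 316 (1997).

[14] N. Aronszajn, J. Math. Pures Appl. **36**, 235 (1957). On a connected domain, a function with $|\nabla^2u|\le C(|u|+|\nabla u|)$ that vanishes to infinite order at a point is identically zero.

[15] R. Seiringer, Commun. Math. Phys. **229**, 491 (2002).

[16] H. Brezis and T. Gallouët, Nonlinear Anal. **4**, 677 (1980). The repulsive cubic equation in two dimensions has global $H^2$ solutions. The same argument applies with smooth time-dependent coefficients, and higher regularity persists on the torus.

[17] S. Bachmann and S. Schraven, arXiv:2611.02231 (2026).

[18] C. Gallo, Commun. Partial Differ. Equ. **33**, 729 (2008).

[19] S. Masuda and K. Nakamura, Proc. R. Soc. A **466**, 1135 (2010).

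[20] A. Patra and C. Jarzynski, New J. Phys. **19**, 125009 (2017).

[21] M. E. Bogovskii, Sov. Math. Dokl. **20**, 1094 (1979). On a bounded connected Lipschitz domain, the divergence has a linear right inverse taking smooth, compactly supported functions of zero mean to smooth, compactly supported vector fields. A partition of unity extends this to the punctured torus.
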